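# The Chern–Simons partition function of a link and the Habiro ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a global counterpart of the integrality predicted by Labastida, Mariño, Ooguri and Vafa. To every framed link we attach an algebraic variety over $\mathbb Z$. We show that the Chern–Simons partition function, multiplied by its image under $q\mapsto q^{-1}$, lies in the Habiro ring of this variety. Its expansions at all roots of unity are therefore algebraic to all orders, and they glue $p$-adically for every prime $p$. A single variety serves for all colors and for all Wilson loops in the link complement.

## 1. Introduction

Large $N$ duality identifies the quantum group invariants of a link in $S^3$ with counts of holomorphic curves in the resolved conifold [GV, OV]. It makes two kinds of predictions about link invariants. One is arithmetic: their generating series should be built from integers. The other is geometric: by mirror symmetry, this series should be governed by an algebraic variety.

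The arithmetic prediction is the Labastida–Mariño–Ooguri–Vafa (LMOV) conjecture [OV, LMV, LM]. Liu and Peng [LP1, LP2] treated framing zero. They combined cut-and-join analysis with a $p$-adic comparison of the free energy and its image under $(x,t,q)\mapsto(x^p,t^p,q^p)$. Liu, Peng and Zhu [LPZ] have recently proved the conjecture in every framing. These theorems concern the coefficients of a formal power series. They do not say which functions the series represents.

The geometric prediction is due to Aganagic and Vafa [AV], and to Aganagic, Ekholm, Ng and Vafa [AENV], who proposed the augmentation variety of knot contact homology as the mirror of a link. Garoufalidis, Lauda and Lê [GLL] proved that the invariants satisfy $q$-difference equations. Webster and Zaimi [WZ] related the classical limit of the corresponding module to knot contact homology.

The Habiro ring gives a way to state both kinds of prediction at once. Habiro's original ring [Ha] was extended to étale algebras by Garoufalidis, Scholze, Wheeler and Zagier [GSWZ]; see also [Wa]. An element is a family of power series with algebraic coefficients, one at each root of unity, matched to each other by Frobenius. Nahm sums give such elements [GSWZ, GW1]. This applies to the one-row invariants of those links for which the knots–quivers correspondence [KRSS] is available in the literature, such as arborescent links [SW]. At fixed rank, Habiro lifts of the expansion around the abelian flat connection were constructed in [GW2, FZ].

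In this paper we prove the Habiro property for the large $N$ partition function of every framed link, with no prime inverted. The ring depends only on the framed link. It does not change when we pass to arbitrary partitions or insert further Wilson loops. In particular, the quantum mirror map has algebraic expansions at every root of unity, and the open string amplitudes of all genera converge in a common polydisc.

The proof has two parts. We first write the partition function, with all its insertions, in terms of Nahm sums with one fixed matrix. We then expand at roots of unity and descend to the natural variables. We do not use the LMOV theorem. We also do not prove that our variety is the augmentation variety; see Section 4.

## 2. The Habiro property of the partition function

### 2.1. Quantum group invariants of links

Let $H_n$ be the Hecke algebra over $\mathbb Q(q)$, with generators $T_i$ satisfying $(T_i-q)(T_i+1)=0$ and with standard basis $T_w$. Its irreducible characters are denoted $\chi^\mu$, where $\chi^{(n)}(T_i)=q$. For an alphabet $X$ put
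$$\operatorname{tr}_X=\sum_{\mu\vdash n}s_\mu[X]\,\chi^\mu .$$
We use plethystic notation, so that $p_k[\frac{1-t}{1-q}]=\frac{1-t^k}{1-q^k}$. For $X=\frac{1-t}{1-q}$ we write simply $\operatorname{tr}$. This is the Markov trace [Jo, We]. For $h\in H_n$, its value on $h\in H_{n+1}$ is $\frac{1-t}{1-q}\operatorname{tr}(h)$, and
$$\operatorname{tr}(hT_n)=t\operatorname{tr}(h).\tag{2.1}$$

Let $\mathcal L$ be an oriented link with $L$ components. Let $W_{\vec A}(\mathcal L;q,t)$ be its framing independent quantum group invariant colored by partitions $\vec A=(A^1,\dots,A^L)$, as in [LP1]. We remove the square roots by setting
$$\widehat W_{\vec A}=(t/q)^{(|A^1|+\dots+|A^L|)/2}\,W_{\vec A}.$$

Suppose that $\mathcal L$ is the closure of a braid $\beta$. Let its $i$-th component have $b_i$ strands and self-writhe $w_i$, and color it by the one-row partition $(n_i)$. Replace each strand by the corresponding number of parallel strands, and send positive crossings to the $T_j$. This gives an element $\beta^{\vec n}$ of a Hecke algebra. Let $\mathbf e_{\vec n}$ be the product of the symmetrizing idempotents of the bundles. The cabling formula [LZ] reads
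$$\widehat W_{\vec n}=\prod_i (q/t)^{(b_i+w_i-1)n_i/2}\,q^{-w_in_i^2}\ \prod_{i<j}q^{-\operatorname{lk}_{ij}n_in_j}\ \operatorname{tr}(\beta^{\vec n}\mathbf e_{\vec n}).\tag{2.2}$$
The prefactor comes from the normalization $q^{-1/2}T_j$ of a crossing, a factor $(q/t)^{1/2}$ for each strand, and the twist eigenvalue $t^{n/2}q^{n(n-1)/2}$. All exponents are integers, because $w_i\equiv b_i-1 \pmod 2$.

Fix a framing $\tau\in\mathbb Z^L$. Let $\mathcal K$ be an oriented link in the complement of $\mathcal L$, with each component colored by one box. The partition function with the Wilson loop $\mathcal K$ inserted is
$$Z_{\mathcal K}(x;q)=\sum_{\vec n\in\mathbb N^L}\ \prod_i\Big((-1)^{n_i}q^{\binom{n_i}2}\Big)^{\tau_i}\ \widehat W_{(\vec n,1,\dots,1)}(\mathcal L\cup\mathcal K)\ x^{\vec n}.$$
We write $Z=Z_\emptyset$. The variable $t$ is suppressed, and it stays fixed when we invert $q$.

Taking one variable per component is no restriction. In the skein of the annulus, colors multiply like Schur functions [AM, Lu]. Hence the partition function with $r$ variables on a component is the series $Z$ of the link in which that component is replaced by $r$ framed parallel copies.

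### 2.2. The Habiro ring and the main theorem

Put $A=\mathbb Z[t^{\pm1}][x_1,\dots,x_L]$ and $\widehat A=\mathbb Z[t^{\pm1}][[x_1,\dots,x_L]]$. Let $\psi^m$ raise $t$ and every $x_i$ to the $m$-th power.

**Definition 2.1.** A *mirror ring* is a finitely generated étale $A$-subalgebra $R\subset\widehat A$ such that $R/pR\to\widehat A/p\widehat A$ is injective for every prime $p$.

Such a ring consists of algebraic functions of $x$ and $t$, and no prime is invertible in it. Put
$$R^{(m)}=A\cdot\psi^m(R)=\bigoplus_{0\le e,\,j_i<m}t^ex^{j}\,\psi^m(R)\ \cong\ R\otimes_{A,\psi^m}A .$$
This is étale over $A$, and it embeds in $\widehat A$ modulo every $p$. Its $p$-adic completion therefore embeds in that of $\widehat A$.

The relative Frobenius $R^{(pm)}/p\to R^{(m)}/p$ is an isomorphism, and inside $\widehat A/p$ it is the identity. By étaleness it lifts uniquely. So $R^{(m)}$ and $R^{(pm)}$ have the same $p$-adic completion inside that of $\widehat A$.

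**Definition 2.2** (cf. [GSWZ, Wa])**.** The *Habiro ring* $\mathcal H_R$ consists of the Galois equivariant families
$$f_\zeta\in R^{(m)}[\zeta][[q-\zeta]],$$
indexed by the roots of unity $\zeta$, where $m$ is the order of $\zeta$, which satisfy the following condition. Whenever $\zeta/\zeta'$ has order a power of $p$, the series $f_\zeta$ and $f_{\zeta'}$ are Taylor re-expansions of each other after $p$-adic completion.

**Theorem 1.** *For every framed oriented link $\mathcal L$ there is a mirror ring $R$ with the following property. Let $\mathcal K,\mathcal K'$ be links in the complement of $\mathcal L$, and let $k\in\mathbb Z^L$. Then for some $N\ge0$ the series*
$$f=(1-q)^N\,Z_{\mathcal K}(q^{k_1}x_1,\dots,q^{k_L}x_L;\,q)\ Z_{\mathcal K'}(x;\,q^{-1})$$
*satisfies:*

(i) $f\in\mathbb Z[q^{\pm1},t^{\pm1}][[x]]$;

(ii) *the Taylor expansions of $f$ at the roots of unity form an element of $\mathcal H_R$.*

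*If $\mathcal K$ and $\mathcal K'$ are empty, one can take $N=0$.*

The second factor cancels the essential singularities of the first at the roots of unity. Nothing is lost by including it, since $Z$ is determined by the quotients $Y_i=Z(\dots,qx_i,\dots;q)/Z(x;q)$.

The same ring controls all partitions. For a partition $\mu$ and $n\in\mathbb Z$ put
$$s_{(n,\mu)}=\sum_{k}(-1)^k\,h_{n+k}\,s_{\mu/(1^k)} .$$
When $n\ge\mu_1$, this is the Schur function of the partition with first row $n$ and remaining rows $\mu$. Extend $\widehat W$ linearly in Schur functions and set
$$Z^{\vec\mu}(x;q)=\sum_{\vec n\in\mathbb Z^L}\widehat W_{((n_1,\mu^1),\dots,(n_L,\mu^L))}(\mathcal L)\,x^{\vec n}.$$
Every quantum group invariant of $\mathcal L$ is a coefficient of one of these series.

**Corollary 2.3.** *Let $R$ be the ring of Theorem 1 for framing zero. For every $\vec\mu$ there is a nonzero $c\in\mathbb Z[q]$ such that*
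$$c\,\prod_i x_i^{\ell(\mu^i)}\cdot Z^{\vec\mu}(x;q)\,Z(x;q^{-1})\in\mathcal H_R .$$

**Corollary 2.4.** *The ring $R$ can be chosen so that the following hold.*

(a) *The Taylor coefficients of $Y_i$ at a root of unity of order $m$ lie in the fraction field of $R^{(m)}[\zeta]$. At $q=1$ we have $Z_{\mathcal K}/Z\in R((q-1))$ for every $\mathcal K$.*

(b) *With $q=e^h$ and $\theta_i=x_i\partial/\partial x_i$, we have $\log Z=\sum_{k\ge0}h^{k-1}F_k$. Here $\exp(\theta_iF_0)\in R^\times$, and $\theta_iF_k\in R\otimes\mathbb Q$ for $k\ge1$.*

(c) *There is $r>0$ such that, for $|t|=1$, all the $F_k$ converge for $|x_i|<r$. So do all Taylor coefficients, at all roots of unity, of all the series $f$ in Theorem 1.*

### 2.3. Related notations

We write $(w;q)_n=(w;q)_\infty/(q^nw;q)_\infty$ for $n\in\mathbb Z$, and $(q)_n=(q;q)_n$. For a multi-index $d$ we write $(q)_d=\prod_j(q)_{d_j}$ and $|d|=\sum_j d_j$. We will use the $q$-Vandermonde identity
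$$\binom{d_1+\dots+d_r}{k}_q=\sum_{k_1+\dots+k_r=k}q^{\sum_{i>j}k_i(d_j-k_j)}\prod_i\binom{d_i}{k_i}_q.\tag{2.3}$$

Let $C$ be a symmetric integer $s\times s$ matrix with diagonal $c$, and let $\lambda\in\mathbb Z^s$. The *Gaussian with matrix $C$* and the associated *Nahm sum* are
$$\gamma_{C,\lambda}(d)=(-1)^{c\cdot d}\,q^{(d\cdot Cd-c\cdot d)/2+\lambda\cdot d},\qquad F_{C,\lambda}(u;q)=\sum_{d\in\mathbb N^s}\frac{\gamma_{C,\lambda}(d)}{(q)_d}\,u^d .$$
The Gaussians form a group under multiplication. It is generated by the functions
$$q^{\phi(d)},\qquad q^{\phi(d)\phi'(d)},\qquad (-1)^{\phi(d)}q^{\binom{\phi(d)}2},$$
where $\phi,\phi'$ are integer linear forms. Adding integer constants to these forms changes only $\lambda$ and an overall factor $\pm q^a$. It does not change $C$.

## 3. Proof of the theorem

The proof has two parts. The first produces the Nahm sums, and the second studies them at roots of unity.

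### 3.1. Existence of the algebraic structure

Let $V$ have basis $e_1,e_2,\dots$. Define an operator $\check R$ on $V\otimes V$ by
$$\check R(e_i\otimes e_j)=\begin{cases}e_j\otimes e_i,& i<j,\\ q\,e_i\otimes e_i,& i=j,\\ q\,e_j\otimes e_i+(q-1)\,e_i\otimes e_j,& i>j.\end{cases}$$
It gives an action of $H_n$ on $V^{\otimes n}$. By Schur–Weyl duality, for a diagonal matrix $z$ the trace of $hz$ on $V^{\otimes n}$ is $\operatorname{tr}_z(h)$. Replacing $(\check R,q)$ by $(\check R^{-1},q^{-1})$ and reversing the order of the basis leaves these formulas unchanged. We call this the *reversal symmetry*.

Let $\mathcal P$ be the algebra generated by the $e_i$ with relations $e_je_i=q\,e_ie_j$ for $i<j$. It has the basis $e^n=e_1^{n_1}e_2^{n_2}\cdots$. Its part of degree $n$ is the quotient of $V^{\otimes n}$ on which every $T_i$ acts by $q$. Crossings of bundles therefore induce a braiding on $\mathcal P\otimes\mathcal P$, again written $\check R$. A braid $\beta$ on $b$ strands thus acts on $\mathcal P^{\otimes b}$.

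Take $\dim V=2b$ and put $\alpha^*=2b+1-\alpha$. For $k,l\in\mathbb N^b$ let
$$v_{k,l}=\bigotimes_{\alpha=1}^b e_\alpha^{k_\alpha}e_{\alpha^*}^{l_\alpha}\in\mathcal P^{\otimes b},$$
and let $\langle\beta\rangle_{k,l}$ be the coefficient of $v_{k,l}$ in $\beta v_{k,l}$. The next lemma is a colored form of Jaeger's composition product [Ja].

**Lemma 3.1.** *Let $n\in\mathbb N^b$ be constant on each component of the closure of $\beta$. Then*
$$\operatorname{tr}(\beta^{n}\mathbf e_{n})=\sum_{k+l=n}\ \prod_{\alpha=1}^b\frac{(-t)^{l_\alpha}q^{\binom{l_\alpha}2}}{(q)_{k_\alpha}(q)_{l_\alpha}}\ \langle\beta\rangle_{k,l}.$$

*Proof.* First let $X=\frac1{1-q}$ and $\eta\in\mathbf e_kH_{|k|}\mathbf e_k$. Setting $t=0$ in (2.1) gives $\operatorname{tr}_X(T_w)=\delta_{w,1}(1-q)^{-|k|}$. Moreover,
$$\mathbf e_k=\frac{(1-q)^{|k|}}{(q)_k}\sum_{w\in S_{k_1}\times\dots\times S_{k_b}}T_w .$$
Write $\eta\sum_w T_w=\sum_\sigma a_\sigma T_\sigma\sum_w T_w$, where $\sigma$ runs over minimal coset representatives. Then $\operatorname{tr}_X(\eta)=a_1/(q)_k$. The $T_\sigma$ send the word $e_1^{\otimes k_1}\otimes\dots\otimes e_b^{\otimes k_b}$ to its distinct rearrangements. Hence
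$$\operatorname{tr}_X(\eta)=\frac1{(q)_k}\Big(\text{diagonal coefficient of $\eta$ at }\textstyle\bigotimes_\alpha e_\alpha^{k_\alpha}\Big).\tag{3.1}$$

Next let $Y=\frac{-t}{1-q}=\frac{t/q}{1-q^{-1}}$ and $\eta\in\mathbf e_lH_{|l|}\mathbf e_l$. By the reversal symmetry,
$$\operatorname{tr}_Y(\eta)=\prod_\alpha\frac{(-t)^{l_\alpha}q^{\binom{l_\alpha}2}}{(q)_{l_\alpha}}\Big(\text{diagonal coefficient of $\eta$ at }\textstyle\bigotimes_\alpha e_{\alpha^*}^{l_\alpha}\Big).\tag{3.2}$$

Now let $V=V'\oplus V''$ have arbitrary dimension, with the basis of $V'$ preceding that of $V''$. Let $\mathcal P'$ and $\mathcal P''$ be the corresponding subalgebras. Sorting the letters gives
$$\bigotimes_\alpha\mathcal P_{n_\alpha}=\bigoplus_{k+l=n}\Big(\bigotimes_\alpha\mathcal P'_{k_\alpha}\Big)\otimes\Big(\bigotimes_\alpha\mathcal P''_{l_\alpha}\Big).$$
We claim that the diagonal block of $\beta$ on the summand $(k,l)$ is given by an element
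$$\eta_{k,l}\in\mathbf e_kH_{|k|}\mathbf e_k\otimes\mathbf e_lH_{|l|}\mathbf e_l$$
which does not depend on $\dim V'$ or $\dim V''$.

Indeed, every word is $T_\sigma(v'\otimes v'')$ for a shuffle $\sigma$ and words $v',v''$ in the letters of $V',V''$. We can write $\beta^nT_\sigma=\sum_{\sigma'}T_{\sigma'}h_{\sigma'\sigma}$, where $\sigma'$ runs over shuffles and $h_{\sigma'\sigma}\in H_{|k|}\otimes H_{|l|}$. Sorting the letters inside each bundle contributes a power of $q$ that depends only on $\sigma'$. So the block is a fixed linear combination of the $h_{\sigma'\sigma}$, multiplied on both sides by the idempotents. This proves the claim.

Taking traces gives
$$\operatorname{tr}_{X+Y}(\beta^n\mathbf e_n)=\sum_{k+l=n}(\operatorname{tr}_X\otimes\operatorname{tr}_Y)(\eta_{k,l})$$
for all finite alphabets $X,Y$, and hence as an identity of symmetric functions. Specialize $X$ and $Y$ as above and apply (3.1) and (3.2), with $\dim V'=\dim V''=b$. ∎

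We now break the braiding into elementary steps. The algebra $\mathcal P$ is the Nichols algebra of $(V,\check R)$, and also of $(V,\check R^{-1})$. It is therefore a braided Hopf algebra in two ways, with the $e_i$ primitive. The product $\mathsf m$, the coproducts and the antipodes are
$$e^ke^l=q^{\sum_{i>j}k_il_j}e^{k+l},\qquad \mathsf S^\pm(e^n)=(-1)^{|n|}q^{\pm\binom{|n|}2}e^n,$$
$$\Delta^+(e^n)=\sum_{k+l=n}\prod_i\binom{n_i}{k_i}_q\,e^k\otimes e^l,\qquad \Delta^-(e^n)=\sum_{k+l=n}q^{-|k||l|}\prod_i\binom{n_i}{k_i}_q\,e^k\otimes e^l .$$
The formula for $\Delta^+$ is the $q$-binomial theorem. The one for $\mathsf S^+$ follows from it and (2.3). The other two follow by the reversal symmetry.

Let $\Delta^\pm_{1,*}$ and $\Delta^\pm_{*,1}$ be the components of $\Delta^\pm$ in $V\otimes\mathcal P$ and $\mathcal P\otimes V$.

**Lemma 3.2.** *On $\mathcal P\otimes\mathcal P$ we have*
$$\check R^{\pm1}=(\mathsf m\otimes\mathsf m)\,(\mathsf S^\pm\otimes\Delta^\pm\mathsf m\otimes\mathsf S^\pm)\,(\Delta^\pm\otimes\Delta^\pm).\tag{3.3}$$
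*For $a\in\mathcal P$ and $y\in V$ we have*
$$\begin{aligned}\check R^{\pm1}(a\otimes y)&=\Delta^\pm_{1,*}(ay)-\Delta^\pm_{1,*}(a)\,(1\otimes y),\\ \check R^{\pm1}(y\otimes a)&=\Delta^\pm_{*,1}(ya)-(y\otimes1)\,\Delta^\pm_{*,1}(a),\end{aligned}\tag{3.4}$$
*where the last terms mean multiplication in the indicated factor.*

*Proof.* Both follow from
$$\Delta^\pm\mathsf m=(\mathsf m\otimes\mathsf m)(1\otimes\check R^{\pm1}\otimes1)(\Delta^\pm\otimes\Delta^\pm).$$
Substitute this in the right side of (3.3) and use the antipode axiom on both outer factors. This gives (3.3), which is Schauenburg's formula [Sc]. For (3.4), apply the identity to $a\otimes y$ and $y\otimes a$, and take the indicated components. ∎

Fix a braid word $\beta$ on $b$ strands with closure $\mathcal L$. Put
$$B=\mathbb Z[t^{\pm1}][\xi_1,\dots,\xi_b],\qquad \widehat B=\mathbb Z[t^{\pm1}][[\xi_1,\dots,\xi_b]].$$
Embed $A$ in $B$ by sending $x_i$ to the product of the $\xi_\alpha$ over the strands of the $i$-th component.

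**Proposition 3.3.** *There are a symmetric integer matrix $C$ and monomials $u_j=t^{a_j}\xi_{\alpha_j}$, depending only on $\beta$ and $\tau$, with the following property. For every link $\mathcal K$ in the complement of $\mathcal L$, the series $Z_{\mathcal K}$ is a finite linear combination of the Nahm sums $F_{C,\lambda}(u;q)$, $\lambda\in\mathbb Z^s$, with coefficients in $B[q^{\pm1},(1-q)^{-1}]$. The series $Z$ is a single $F_{C,\lambda}(u;q)$.*

The last sentence is a quiver presentation of the kind proposed in [KRSS]. The splitting by (2.3) used below is familiar from [KRSS, SW]. What we need in addition is that $C$ and $u$ do not depend on $\mathcal K$.

*Proof.* By the relative Alexander theorem [LR], $\mathcal L\cup\mathcal K$ is the closure of a braid word $\beta^+$ which becomes $\beta$ when the strands of $\mathcal K$ are deleted. Call the strands of $\mathcal L$ *thick* and those of $\mathcal K$ *thin*. We use the same words for the corresponding tensor factors.

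*Step 1. Particle sums.* A *particle sum* is a series of the form
$$\sum_{d\in\mathbb N^I}\frac{\gamma_{C,\lambda}(d)}{(q)_d}\,u^d\ \mathbf m(d).$$
Here $I$ is a finite ordered set of *species*. Each species $j$ has a letter, a thick tensor factor, and a weight $u_j=t^{a_j}\xi_{\alpha_j}$. The basis tensor $\mathbf m(d)$ contains $d_j$ copies of the letter of $j$ in the factor of $j$. It also contains finitely many *spectator* letters, which do not depend on $d$.

The *type* of the sum consists of $I$, $C$, the weights $u_j$, the thick factors of the species, and the relative order of their letters. It ignores $\lambda$, the spectators and the thin factors. Linear combinations are taken over $B[q^{\pm1},(1-q)^{-1}]$.

*Step 2. Elementary operations.* A product of two adjacent factors, or an antipode, multiplies each term by a Gaussian in the exponents of $\mathbf m(d)$. These exponents are affine functions of $d$. So we again get a particle sum, up to a factor $\pm q^a$, and its type depends only on the old type. If one of the two multiplied factors contains only spectators, the new Gaussian has zero matrix and $C$ is unchanged.

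Consider a coproduct on a thick factor. The exponent of a given letter in that factor is $\nu+\sum_j d_j$, where $\nu$ counts spectators and $j$ runs over the species with this letter and this factor. Expand its binomial coefficient by (2.3), and use
$$\frac1{(q)_{d_j}}\binom{d_j}{k_j}_q=\frac1{(q)_{k_j}(q)_{d_j-k_j}}.$$
Each species in the factor splits into two, one for each new factor. The spectators can be distributed in finitely many ways. We get a finite linear combination of particle sums of a single type, which depends only on the old type.

Finally consider $\Delta^\pm_{1,*}$ or $\Delta^\pm_{*,1}$. It removes one letter, with coefficient $[\nu+\sum_j d_j]$ times a power of $q$ whose exponent is affine in $d$. Here $[n]=\frac{1-q^n}{1-q}$. We have
$$\Big[\nu+\sum_j d_j\Big]=[\nu]+\sum_jq^{\nu+\sum_{i<j}d_i}[d_j],\qquad \frac{[d_j]}{(q)_{d_j}}=\frac1{(1-q)(q)_{d_j-1}} .$$
In the $j$-th term substitute $d_j\mapsto d_j+1$. This changes $\lambda$ and produces a factor $\pm q^au_j/(1-q)$. The removed letter becomes a spectator in a thin factor. The type is unchanged.

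By (3.3), a crossing of two thick strands changes the type in a way that depends only on the old type and on the crossing. By (3.4), a crossing involving a thin strand preserves the type.

*Step 3. Evaluation.* Apply Lemma 3.1 to $\beta^+$. In a thick factor $\alpha$ place the series
$$\sum_{k,l\ge0}\frac{\xi^{k+l}\,(-t)^lq^{\binom l2}}{(q)_k(q)_l}\,e_\alpha^ke_{\alpha^*}^l ,$$
where $\xi$ is the variable of that strand. In a thin factor $\alpha$ place $(e_\alpha-te_{\alpha^*})/(1-q)$. Multiply by the framing factor and by the prefactor of (2.2), reading $n_i$ as $k+l$ on one chosen strand of the $i$-th component.

These factors are Gaussians times monomials in $t$. The linking numbers with $\mathcal K$ affect only $\lambda$. We obtain a linear combination of particle sums of one type, and this type does not depend on $\mathcal K$.

Now apply $\beta^+$. Then apply the functional which is $1$ on a basis tensor if all letters $e_\alpha,e_{\alpha^*}$ lie in the factor $\alpha$ for every $\alpha$, and is $0$ otherwise. The number of copies of each letter is conserved, so this functional extracts the coefficients $\langle\beta^+\rangle_{k,l}$. These vanish, by degree, unless $k+l$ is constant on components. The result is therefore $Z_{\mathcal K}$.

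By Step 2, the type obtained after applying $\beta^+$ depends only on $\beta$ and $\tau$. The functional kills a particle sum with a misplaced spectator. On any other particle sum it sets $d_j=0$ for the misplaced species. What remains is $F_{C,\lambda}(u;q)$, with $C$ and $u$ independent of $\mathcal K$. If $\mathcal K$ is empty, there are no spectators, and each step gives a single sum with coefficient $1$. ∎

### 3.2. Algebraicity and integrality

For the next two lemmas the $u_j$ are independent variables, and $\psi^m$ sends $u_j$ to $u_j^m$. These lemmas follow the treatment of symmetrized Nahm sums in [GSWZ, GW1]. We give proofs, since we need all shifts $\lambda$, all roots of unity and all primes.

**Lemma 3.4.** *Put $\nu_j=1+C_{jj}-\lambda_j-\lambda'_j$. Then*
$$F_{C,\lambda}(u;q)\,F_{C,\lambda'}(u;q^{-1})=\sum_{k\in\mathbb N^s}\gamma_{C,\lambda}(k)\,u^k\ [w^k]\prod_j\frac1{(w_j;q)_{\nu_j-(Ck)_j}} .$$
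*In particular, this product lies in $\mathbb Z[q^{\pm1}][[u]]$.*

*Proof.* Let $d$ and $e$ be the summation indices of the two factors, and put $k=d+e$. We have
$$d\cdot Cd-e\cdot Ce=k\cdot Ck-2e\cdot Ck,\qquad \frac1{(q^{-1};q^{-1})_n}=\frac{(-1)^nq^{\binom n2+n}}{(q)_n}.$$
So the coefficient of $u^k$ is $\gamma_{C,\lambda}(k)$ times
$$\prod_j\ \sum_{e_j=0}^{k_j}\frac{(-1)^{e_j}q^{\binom{e_j}2}\,q^{e_j(\nu_j-(Ck)_j)}}{(q)_{e_j}(q)_{k_j-e_j}}=\prod_j\frac{(q^{\nu_j-(Ck)_j};q)_{k_j}}{(q)_{k_j}} .$$
By the $q$-binomial theorem, $(q^n;q)_k/(q)_k=[w^k](w;q)_n^{-1}$ for every $n\in\mathbb Z$. ∎

Consider the equations
$$v_i=G_i(v):=(-1)^{C_{ii}}u_i\prod_j(1-v_j)^{C_{ij}},\qquad i=1,\dots,s,\tag{3.5}$$
and put $\delta=\det(1-\partial G/\partial v)$. The algebra
$$\widetilde S=\mathbb Z[u,v,(1-v_j)^{-1},\delta^{-1}]/(v-G(v))$$
is étale over $\mathbb Z[u]$. The unique solution of (3.5) vanishing at $u=0$ gives a map $\widetilde S\to\mathbb Z[[u]]$. Let $S_0$ be its image.

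**Lemma 3.5.** *Let $\zeta$ be a root of unity of order $m$. Every Taylor coefficient of $F_{C,\lambda}(u;q)F_{C,\lambda'}(u;q^{-1})$ at $q=\zeta$ lies in $\mathbb Z[\zeta][u]\cdot\psi^m(S_0)$.*

*Proof.* Put $\varepsilon=q-\zeta$ and $\Lambda=\mathbb Z[\zeta][w_j,(1-w_j^m)^{-1}]$. Call a function of $n\in\mathbb Z^s$ *polynomial* if it is a finite $\Lambda$-linear combination of the functions $\binom ni=\prod_j\binom{n_j}{i_j}$. Such functions are closed under products, integer linear substitutions and indefinite summation.

In Lemma 3.4 write $k=r+mn$ with $0\le r_j<m$, and fix $r$. Since $(-1)^m\zeta^{\binom m2}=-1$, the value of $\gamma_{C,\lambda}(r+mn)$ at $\zeta$ is $(-1)^{c\cdot n}$ times the value of $\gamma_{C,\lambda}(r)$. The remaining factor is a power of $1+\varepsilon/\zeta$, whose exponent is an integer-valued polynomial in $n$. Its $\varepsilon$-coefficients are therefore polynomial.

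Next fix an integer $a$. For one variable $w$ and an integer $l$, put
$$P_l=\frac{(1-w^m)^l}{(w;q)_{a+ml}} .$$
Then $P_0\in\Lambda[[\varepsilon]]$, and
$$\frac{P_{l+1}}{P_l}=\frac{1-w^m}{(q^{a+ml}w;q)_m}.$$
The right side is $1$ modulo $\varepsilon$, and its $\varepsilon$-coefficients are polynomial in $l$. By induction on the power of $\varepsilon$, each coefficient of $P_l$ has a polynomial first difference, so it is polynomial. We apply this with $w=w_j$, $a=\nu_j-(Cr)_j$ and $l=-(Cn)_j$.

It follows that each Taylor coefficient is a finite $\mathbb Z[\zeta]$-linear combination of series
$$u^r\sum_n\binom ni(-1)^{c\cdot n}u^{mn}\ [w^{r+mn}]\ g(w)\prod_j(1-w_j^m)^{(Cn)_j},\qquad g\in\mathbb Z[w_j,(1-w_j^m)^{-1}].$$
Only the part $w^rg_r(w^m)$ of $g$ with exponents congruent to $r$ contributes. Here $g_r(v)\in\mathbb Z[v_j,(1-v_j)^{-1}]$. So the series equals $u^r\psi^m(\Sigma_i)$, where
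$$\Sigma_i=\sum_n\binom ni\,[v^n]\ g_r(v)\,G(v)^n .$$

Good's form of Lagrange inversion [Go] says that $\Sigma_0$ is the value of $g_r/\delta$ at the solution of (3.5). Hence $\Sigma_0\in S_0$. The $n$-th term of $\Sigma_0$ is a multiple of $u^n$, so $\Sigma_i=u^i\,(\partial_u^i/i!)\,\Sigma_0$.

Since $\widetilde S$ is étale over $\mathbb Z[u]$, the Taylor map $u\mapsto u+u'$ extends uniquely to $\widetilde S\to\widetilde S[[u']]$. By uniqueness it is compatible with the Taylor map of $\mathbb Z[[u]]$. So $S_0$ is stable under the divided derivatives, and $\Sigma_i\in S_0$. ∎

We now put $u_j=t^{a_j}\xi_{\alpha_j}$, as in Proposition 3.3. This substitution commutes with $\psi^m$. Let $S$ be the image of $\widetilde S\otimes_{\mathbb Z[u]}B$ in $\widehat B$.

The tensor product is étale over $B$, so it is a finite product of regular domains. The map to the domain $\widehat B$ factors through one of them. It is injective on that factor, because the factor is generically finite over $B$. Thus $S$ is a finitely generated étale $B$-algebra. It remains to pass from the variables $\xi$ to the variables $x$.

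**Lemma 3.6.** *There is a mirror ring $R$ containing $S\cap\widehat A$.*

*Proof.* Grade $B$ by $\mathbb Z^b$ modulo the exponents of $x_1,\dots,x_L$. Each graded piece is a free $A$-module of rank one. An element of $S\cap\widehat A$ satisfies a nonzero polynomial equation over $B$. Taking a homogeneous part of this equation gives one over $A$. So $S\cap\widehat A$ generates an algebraic extension $K$ of $\operatorname{Frac}A$. This extension is finite, since it lies in the finitely generated field $\operatorname{Frac}S$.

Let $R_0$ be the integral closure of $A$ in $K$. It is finite over $A$. It is contained in $S$ and in $\widehat A$, because both are normal. Put $J=R_0\cap(x)\widehat A$. Then $R_0/J=\mathbb Z[t^{\pm1}]$, and we call $V(J)\subset\operatorname{Spec}R_0$ the *origin*.

Take a closed point of the origin, and let $\Omega$ be the completed local ring of $A$ at its image. By excellence, the completed local ring of $R_0$ is a normal domain, finite over $\Omega$. The inclusion $R_0\subset\widehat A$ gives it a retraction onto $\Omega$. Comparing dimensions shows that the retraction is an isomorphism. So $R_0$ is étale over $A$ along the origin.

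At the corresponding point $\xi=0$ of $\operatorname{Spec}S$, the completed local ring is that of $B$. It is flat over $\Omega$. So $R_0\to S$ is flat at these points.

The flat locus of $R_0\to S$ is open, and so is its image in $\operatorname{Spec}R_0$. Hence there is $g\in1+J$ such that $R=R_0[1/g]$ is étale over $A$ and $\operatorname{Spec}R$ lies in that image. Since $g$ is a unit of $\widehat A$, we have $R\subset\widehat A$. Every local ring $R_{\mathfrak p}$ has a faithfully flat map to some $S_{\mathfrak q}$, and so $S_{\mathfrak q}\cap K=R_{\mathfrak p}$. Therefore $S\cap\widehat A\subset S\cap K\subset R$.

Finally, $\operatorname{Spec}(R\otimes\mathbb Q)$ is smooth and irreducible and has a rational point, so it is geometrically irreducible. Hence $R/pR$ is a domain for all but finitely many $p$. For each remaining $p$, the scheme $\operatorname{Spec}(R/pR)$ is smooth, and exactly one of its components meets the origin. We remove the other components by inverting one more element that is $1$ at the origin. Now every $R/pR$ is a domain. By Krull's intersection theorem it injects into its completion along the origin, which is $\widehat A/p\widehat A$. ∎

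**Proof of Theorem 1.** Take $R$ from Lemma 3.6. The substitution $x_i\mapsto qx_i$ is induced by $\xi_\alpha\mapsto q\xi_\alpha$ for one strand $\alpha$, and this only changes $\lambda$ in a Nahm sum. By Proposition 3.3, for a suitable $N$ the series $f$ is a finite $B[q^{\pm1}]$-linear combination of products $F_{C,\lambda}(u;q)F_{C,\lambda'}(u;q^{-1})$. We can take $N=0$ if $\mathcal K$ and $\mathcal K'$ are empty. Since $f$ is a series in $x$, Lemma 3.4 gives (i).

Let $\zeta$ have order $m$. By Lemma 3.5, each Taylor coefficient of $f$ at $\zeta$ lies in
$$\bigoplus_{0\le e,\,j_\alpha<m}t^e\xi^j\,\psi^m(S)\otimes\mathbb Z[\zeta].$$
It also lies in $\widehat A\otimes\mathbb Z[\zeta]$. Expand it in a $\mathbb Z$-basis of $\mathbb Z[\zeta]$, and consider a nonzero component $t^e\xi^j\psi^m(\varphi)$ with $\varphi\in S$.

In every monomial of this component, the exponents of the $\xi_\alpha$ are constant on each link component. The same is then true of their remainders modulo $m$, and of their quotients. So $\xi^j\in A$ and $\varphi\in S\cap\widehat A\subset R$. Thus all Taylor coefficients of $f$ at $\zeta$ lie in $R^{(m)}[\zeta]$.

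It remains to check the gluing. Suppose that $\zeta/\zeta'$ has order a power of $p$. By Section 2.2, the required identity can be tested in the $p$-adic completion of $\widehat A[\zeta,\zeta']$, one power of $x$ at a time. There it holds because, by (i), both sides are expansions of the same Laurent polynomial in $q$. Galois equivariance also follows from (i). ∎

**Proof of Corollary 2.3.** Multiplication of Schur functions corresponds to taking parallels in the skein of the annulus. So $Z^{\vec\mu}$ is a finite sum over $\vec k$, with $0\le k_i\le\ell(\mu^i)$, of $\pm x^{-\vec k}$ times the one-row series of $\mathcal L$ in which a parallel of the $i$-th component is colored by $s_{\mu^i/(1^{k_i})}$.

A color of size $n$ is a $\mathbb Q(q)$-linear combination of closures of elements $T_w\in H_n$. The closure of $T_w$ is a link in the complement of $\mathcal L$. If it has $a$ components, then both the length of $w$ and its total self-writhe are congruent to $n-a$ modulo $2$. Hence the normalizing factors are integer powers of $q$ and $t$.

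Therefore $\prod_i x_i^{\ell(\mu^i)}Z^{\vec\mu}$ is a finite linear combination of series $Z_{\mathcal K}$ with coefficients in $\mathbb Q(q)[t^{\pm1},x]$. Clear the denominators and apply Theorem 1. ∎

**Proof of Corollary 2.4.** Put $f_0=Z(x;q)Z(x;q^{-1})$ and $f_i=Y_if_0$. These series lie in $\mathcal H_R$ and have constant term $1$. Localize $R$ at their values at $q=1$. It remains a mirror ring, and (a) follows by dividing by $f_0$.

Now $Y_i\in R[[q-1]]^\times$ and $\log Y_i=(e^{h\theta_i}-1)\log Z$. This shows that $\log Z$ has at most a simple pole at $h=0$, and that
$$h\,\theta_i\log Z=\frac{h\theta_i}{e^{h\theta_i}-1}\,\log Y_i .$$
Since $R$ is stable under $\theta_i$, this gives (b).

Since $R$ is étale over $A$, the origin extends to a holomorphic section of $\operatorname{Spec}(R\otimes\mathbb C)$ over a neighborhood of the compact set $\{|t|=1,\ x=0\}$. So there is $r\in(0,1]$ such that every element of $R$ converges for $|t|=1$ and $|x_i|<r$. The same then holds for every $R^{(m)}$, and by (b) for every $F_k$. This proves (c). ∎

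## 4. Concluding remarks

We end with an example and with the questions that remain open.

For the unknot in framing $\tau$, Proposition 3.3 gives $u=(x,tx)$ and
$$C=\begin{pmatrix}\tau&\tau\\ \tau&\tau+1\end{pmatrix}.$$
With $y=(1-v_1)(1-v_2)$, the equations (3.5) give
$$1-y=(-1)^\tau xy^\tau(1-ty).$$
This is the framed mirror curve of the resolved conifold.

For a general link, Corollary 2.4 maps $\operatorname{Spec}R$ onto a dense subset of the variety $y_i=\exp(\theta_iF_0)$ defined by the disc potential. In view of [AENV, WZ], we expect $\operatorname{Spec}R$ to be birational to a component of the augmentation scheme. We have not proved this.

We also have no intrinsic description of the divisor removed in Lemma 3.6. In particular, we do not know that the nonabelian flat connections over $t=1$ survive in $\operatorname{Spec}R$. The theorem therefore gives no information yet on hyperbolic geometry or on the volume conjecture. Extending the Habiro functions to the whole étale locus of the augmentation scheme would be the first step in that direction.

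Finally, Corollary 2.3 places all partitions of a knot on one curve by summing over one row at a time. Summing over $r$ rows at once gives, by cabling, a Habiro function on a variety of relative dimension $r$. Mirror symmetry suggests that this variety is an open subset of the $r$-th power of the curve. It would be interesting to prove this at all roots of unity.
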